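\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\title{A Short Proof of Optimal Mixing for Edge Colorings of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Wang recently proved log-Sobolev inequalities and $O_\Delta(n\log n)$ mixing for two local chains on the proper $q$-edge colorings of a tree of maximum degree $\Delta$: single-edge dynamics for $q\ge\Delta+2$ and neighboring-edge dynamics for $q\ge\Delta+1$. We give a short proof of this theorem. Revealing the coloring level by level bounds the entropy by a sum of recoloring energies. An elementary inequality on a single star then bounds this sum by a smaller multiple of itself plus the Dirichlet form. The same inequality serves both chains, and the resulting mixing constant is polynomial in $\Delta$.
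\end{abstract}

\section{Introduction}
An edge of a properly colored tree sees up to $2\Delta-2$ other edges. With only $\Delta+1$ or $\Delta+2$ colors it usually cannot be recoloured when $\Delta$ is large, and it must wait until other edges have moved. A bound on the mixing time of a local chain has to control how far this obstruction propagates.

For the single-edge chain, Delcourt, Heinrich, and Perarnau~\cite{DHP20} obtained a polynomial bound for all $q\ge\Delta+1$. This cannot be improved to a near-linear bound in general, as three-colorings of a path show~\cite{DGJ06}. Carlson, Chen, Feng, and Vigoda~\cite{CCFV25} showed that the relaxation time is linear once $q\ge\Delta+2$, and that one color can be saved by updating pairs of neighboring edges. Wang~\cite{Wang26} strengthened both results to log-Sobolev inequalities, which give mixing time $O(n\log n)$ on every tree of bounded degree.

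Wang's argument works in blocks of large constant depth. It builds recoloring buffers that succeed with doubly exponentially small failure probability, proves a concentration bound of the same strength for posterior messages, and feeds both into the component dynamics of Sly and Zhang~\cite{SZ17}. The proof given here needs none of these tools. It compares consecutive levels of the tree, using the triangle and Cauchy--Schwarz inequalities.

\subsection{Main results}
Let $\pi$ be the uniform measure on the proper $q$-edge colorings of a tree $T$. A step of the \emph{single-edge chain} draws an edge and a color uniformly, and makes the recoloring if the result is proper. A step of the \emph{neighboring-edge chain} draws a set $B$ uniformly among the single edges and the pairs of incident edges, and resamples $B$ from $\pi$ given the remaining colors. Write $\Var_B$ for the variance under this conditional law, and set
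\[
 \cD_1(g)=\sum_e\pi[\Var_{\{e\}}(g)],\qquad
 \cD_2(g)=\sum_B\pi[\Var_B(g)],
\]
where $B$ runs over the update sets of the neighboring-edge chain.

\begin{theorem}[Wang~\cite{Wang26}]\label{thm:main}
Let $\Delta\ge2$, and let $T$ be a tree with $n$ vertices and all degrees at most $\Delta$. For every $f\ge0$,
\begin{align}
 \Ent_\pi(f)&\le C_{\Delta,q}\,\cD_2(\sqrt f)&&\text{if }q\ge\Delta+1,\label{eq:lsi2}\\
 \Ent_\pi(f)&\le C_{\Delta,q}\,\cD_1(\sqrt f)&&\text{if }q\ge\Delta+2.\label{eq:lsi1}
\end{align}
There is also a constant $K_\Delta$, not depending on $q$, such that the neighboring-edge chain for $q\ge\Delta+1$ and the single-edge chain for $q\ge\Delta+2$ satisfy
\begin{equation}\label{eq:mix}
 t_{\mathrm{mix}}(\varepsilon)\le K_\Delta\, n\left(\log n+\log\frac1\varepsilon\right),
 \qquad 0<\varepsilon\le\tfrac12.
\end{equation}
\end{theorem}

We prove the theorem in full. The proof also gives $C_{\Delta,q}=O(q^4\log q)$ and $K_\Delta=\Delta^{O(1)}$, which answers the question about polynomial dependence on $\Delta$ raised at the end of~\cite{Wang26}.

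\subsection{Proof overview}
We may assume that the tree is regular and that $q=\Delta+s$, with $s=2$ for the single-edge chain and $s=1$ for the neighboring-edge chain. Cut the tree off after level $k$ and take the square root of the marginal of $f\pi$ on what remains. Let $I_k$ be its energy under recolorings of the last level, where nothing can block an edge from below. By the chain rule, the entropy is at most a constant times $I=\sum_kI_k$.

To bound $I_k$, put level $k+1$ back. An edge $e$ passing from color $a$ to color $b$ may now be blocked by a child of color $b$. That child can step aside to a spare color and then take $a$. The detour has two steps and there are $s$ spare colors, which suggests
\[
 I_k\le\frac2s\,I_{k+1}+\text{local terms}.
\]
For $s=2$ this just fails to contract. However, the configurations in which no child blocks $e$ contribute equally to the two marginal probabilities being compared. Since the square root is concave, they lower the numerator from $2$ to $2-1/\Delta$. This is enough for $s=2$.

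For $s=1$ we also consider the energy $J$ of exchanging the colors of a last-level edge and its parent. The same detours pay for $I$ and $J$ together, so $I+J\le(2-1/\Delta)I$ up to local terms. A blocked edge can also exchange colors with the child that blocks it, so $I\le J$ up to local terms. Again we have a contraction.

The closest earlier argument is that of Carlson, Chen, Feng, and Vigoda~\cite{CCFV25}. They bound the variance due to a root edge by local terms, with a coefficient less than one on the leaves of a subtree of depth $O(\Delta^2\log^2\Delta)$, and then iterate. We follow this scheme, and their use of color exchanges when $q=\Delta+1$, but we work at depth one and with square roots of marginals. The passage to regular trees comes from~\cite{DHP20}. Decomposing entropy along a filtration and using convexity of the Dirichlet form is the standard martingale method; see~\cite{LY98}, and~\cite{MSW04} for trees. As in~\cite{Wang26}, large palettes are handled by a coupling of the type introduced by Jerrum~\cite{Jer95}. Optimal mixing for the nonlocal WSK dynamics on the same colorings is proved in~\cite{WYZ26}.

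\section{Preliminaries}
We write $\Ent_\pi(f)=\pi(f\log f)-\pi(f)\log\pi(f)$, and $\KL$ for relative entropy. The triangle inequality in $\ell^2$ gives, for nonnegative $x_i,y_i$,
\begin{equation}\label{eq:hell}
 \Bigl(\sqrt{\textstyle\sum_i x_i}-\sqrt{\textstyle\sum_i y_i}\Bigr)^2
 \le\sum_i\bigl(\sqrt{x_i}-\sqrt{y_i}\bigr)^2.
\end{equation}

Take $s=1$ and $\cD=\cD_2$ when proving \eqref{eq:lsi2}, and take $s=2$ and $\cD=\cD_1$ when proving \eqref{eq:lsi1}. Since $\Delta$ is only an upper bound on the degrees, we may increase it. Until Section~\ref{sec:mixing} we therefore assume
\[
 q=\Delta+s,\qquad d:=\Delta-1,\qquad \pi(f)=1.
\]

Let $\T_k$ be the ball of radius $k$ around a root in the $\Delta$-regular tree, and let $\Omega_k$ be its set of proper edge colorings. The edges of $\T_k\setminus\T_{k-1}$ form \emph{level $k$}. Each edge has $d$ child edges, and each edge below level $1$ has a parent edge. Embed $T$ in $\T_{H-2}$ for some $H$, so that it contains the root. We can build $\T_H$ from $T$ by attaching leaves one at a time, and the number of colors available to a new edge does not depend on the earlier colors. Hence the uniform measure on $\Omega_H$ restricts to $\pi$ on $T$.

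Define a probability measure on $\Omega_H$ by $\nu(\sigma)=f(\sigma|_T)/|\Omega_H|$, and let $\nu_k$ be its marginal on $\Omega_k$. The \emph{cost} of an unordered pair $\{\sigma,\tau\}\subseteq\Omega_k$ is
\[
 \bigl(\sqrt{\nu_k(\sigma)}-\sqrt{\nu_k(\tau)}\bigr)^2.
\]
Let the \emph{block} $B_e$ consist of $e$ and its parent if $s=1$ and $e$ has a parent. Otherwise let $B_e=\{e\}$. We use three kinds of energy:
\begin{itemize}
\item $I_k$ is the total cost of the pairs in $\Omega_k$ that differ at exactly one edge, this edge being on level $k$.
\item For $s=1$, $J_k$ is the total cost of the pairs in $\Omega_k$ that differ by exchanging the colors of a level-$k$ edge and its parent. For $s=2$ we put $J_k=0$.
\item $\Lambda_e$ is the total cost of the pairs in $\Omega_H$ that differ only on $B_e$.
\end{itemize}
Put $I=\sum_{k=1}^HI_k$, $J=\sum_{k=1}^HJ_k$, and $\Lambda=\sum_{e\in\T_H}\Lambda_e$. Since $f$ does not depend on the last two levels, $I_H=J_H=0$. We will show that each of $\Ent_\pi(f)$, $I$, $\Lambda$, $\cD(\sqrt f)$ is at most a constant times the next.

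\begin{lemma}\label{lem:local}
\textup{(a)} If $e$ is on level $k<H$, then the pairs in $\Omega_{k+1}$ that differ only on $B_e$ have total cost at most $\Lambda_e$.

\textup{(b)} $\Lambda\le4\Delta\,\cD(\sqrt f)$.
\end{lemma}
\begin{proof}
(a) The two members of such a pair agree on level $k+1$, so they are extended by the same colorings of the deeper levels. Apply \eqref{eq:hell} to the sums over these extensions, and sum over the pairs.

(b) Given the colors outside $B_e$, the block has $r\le(s+1)^{|B_e|}\le4$ proper colorings. With expectations taken under the uniform measure on $\Omega_H$,
\[
 \Lambda_e=\E\bigl[r\Var_{B_e}(\sqrt f)\bigr]
 \le4\,\E\bigl[\Var_{B_e}(\sqrt f)\bigr]
 \le4\,\pi\bigl[\Var_{B_e\cap T}(\sqrt f)\bigr].
\]
The last step drops the conditioning on edges outside $T$, which can only increase an expected conditional variance. The set $B_e\cap T$ is either empty or an update set of the chain. Each update set arises at most $\Delta$ times, because an edge lies in at most $\Delta$ blocks.
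\end{proof}

\section{Local recoloring}

\subsection{One star}
The strict contraction comes from the following inequality. Without the term $t$, the best factor would be $2$.

\begin{lemma}\label{lem:scalar}
If $u,w,y\ge0$ and $t\ge y^2/d$, then
\[
 \bigl(\sqrt{u^2+t}-\sqrt{w^2+t}\bigr)^2
 \le\Bigl(2-\frac1\Delta\Bigr)\bigl[(u-y)^2+(w-y)^2\bigr].
\]
\end{lemma}
\begin{proof}
The increasing function $\phi(x)=\sqrt{x^2+t}$ is $1$-Lipschitz on $[0,\infty)$. For $0<x\le y$ we have $\phi'(x)^2=x^2/(x^2+t)\le d/(d+1)=1-1/\Delta$. Thus, for $u\ge w$,
\[
 0\le\phi(u)-\phi(w)\le(u-y)_++\sqrt{1-1/\Delta}\,(y-w)_+.
\]
Now apply Cauchy--Schwarz.
\end{proof}

Let $X$ be the set of injective $d$-tuples of colors, and let $X_a\subseteq X$ consist of the tuples avoiding $a$. These are the colorings of the children of an edge of color $a$. Write $\xi\sim\xi'$ if two tuples differ in exactly one position. For a real function $F$ defined on $X_a$, put
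\[
 \|F\|_a^2=\sum_{\xi\in X_a}F(\xi)^2,\qquad
 \cE_a(F)=\sum_{\{\xi,\xi'\}\subseteq X_a:\ \xi\sim\xi'}\bigl(F(\xi)-F(\xi')\bigr)^2.
\]
Each tuple has $ds$ neighbors in $X_a$, so
\begin{equation}\label{eq:crude}
 \cE_a(F)\le2ds\,\|F\|_a^2.
\end{equation}

\begin{lemma}\label{lem:star}
Let $\rho=(2-1/\Delta)/s$. For every $\Gamma:X\to[0,\infty)$ and every $A\subseteq[q]$,
\[
 \sum_{\{a,b\}\subseteq A}\bigl(\|\Gamma\|_a-\|\Gamma\|_b\bigr)^2
 \le\rho\sum_{c\in A}\cE_c(\Gamma).
\]
\end{lemma}
\begin{proof}
A \emph{line} $\ell$ is obtained by leaving one position free and fixing distinct colors in the other $d-1$. The free position has a palette $P_\ell$ of $s+2$ colors. When the line is understood, write $\gamma_x$ for the value of $\Gamma$ with $x\in P_\ell$ in the free position. Each adjacent pair of tuples lies on exactly one line, so
\begin{equation}\label{eq:lines}
 \cE_c(\Gamma)=\sum_{\ell:\ c\in P_\ell}\ \sum_{\{x,y\}\subseteq P_\ell\setminus\{c\}}(\gamma_x-\gamma_y)^2.
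\end{equation}

Fix distinct $a,b\in A$ and consider the lines with $a,b\in P_\ell$. A tuple of $X_a$ that contains $b$ lies on exactly one of them, with $b$ in the free position. A tuple avoiding both colors lies on exactly $d$ of them. Therefore
\[
 \|\Gamma\|_a^2=\sum_{\ell:\ a,b\in P_\ell}(\gamma_b^2+t_\ell),
 \qquad\text{where}\quad
 t_\ell=\frac1d\sum_{z\in P_\ell\setminus\{a,b\}}\gamma_z^2,
\]
and the same holds with $a$ and $b$ interchanged. By \eqref{eq:hell},
\[
 \bigl(\|\Gamma\|_a-\|\Gamma\|_b\bigr)^2\le\sum_{\ell:\ a,b\in P_\ell}\delta_\ell,
 \qquad\text{where}\quad
 \delta_\ell=\Bigl(\sqrt{\gamma_b^2+t_\ell}-\sqrt{\gamma_a^2+t_\ell}\Bigr)^2.
\]
Each of the $s$ colors $z\in P_\ell\setminus\{a,b\}$ supplies a bound on $\delta_\ell$:
\[
 \delta_\ell\le\Bigl(2-\frac1\Delta\Bigr)\cdot
 \begin{cases}
  (\gamma_a-\gamma_b)^2,&z\in A,\\
  (\gamma_b-\gamma_z)^2+(\gamma_a-\gamma_z)^2,&z\notin A.
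 \end{cases}
\]
The first case is \eqref{eq:hell}, and the second is Lemma~\ref{lem:scalar}. Average these $s$ bounds, so that each square has coefficient $\rho$. In the first case charge the square to $\cE_z$. In the second charge the two squares to $\cE_a$ and $\cE_b$, respectively.

It remains to check that, as $\{a,b\}$ and $z$ vary, no term $(\ell,c,\{x,y\})$ of \eqref{eq:lines} is charged twice. If $x,y\in A$, the charge must come from $\{a,b\}=\{x,y\}$ and $z=c$. If $x\in A$ and $y\notin A$, it must come from $\{a,b\}=\{c,x\}$ and $z=y$. If $x,y\notin A$, there is no charge.
\end{proof}

\subsection{From one level to the next}
Lemma~\ref{lem:star} concerns a function of the children alone, whereas $\nu_{k+1}$ also depends on the color of the edge above them. When the children permit a change of that edge, the change is a local move. The discrepancy can therefore be charged to $\Lambda$.

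\begin{proposition}\label{prop:level}
$\sqrt{I+J}\le\sqrt{\rho I}+4\sqrt{\Delta\Lambda}$.
\end{proposition}
\begin{proof}
Fix an edge $e$ on a level $k<H$. Fix also a proper coloring $\omega$ of all edges of $\T_{k+1}$ other than those of $B_e$ and the children of $e$. Let $\cS$ be the set of colorings of $B_e$ compatible with $\omega$. For $\beta\in\cS$, a subscript $\beta$ on $X$, $\|\cdot\|$, or $\cE$ stands for the color $\beta(e)$. The extensions of $\omega$ to $\Omega_{k+1}$ are exactly the triples $(\omega,\beta,\xi)$ with $\beta\in\cS$ and $\xi\in X_\beta$. Put
\[
 G_\beta(\xi)=\sqrt{\nu_{k+1}(\omega,\beta,\xi)}.
\]

Call a pair $\{\beta,\beta'\}\subseteq\cS$ a \emph{move} if its members differ only at $e$, or differ by exchanging the colors of the two edges of $B_e$. Moves have two properties.
\begin{enumerate}
\item[(i)] Each $\beta$ belongs to at most two moves. Indeed, $e$ has $s$ alternative colors, and an exchange is possible only when $s=1$.
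\item[(ii)] Every move changes the color of $e$, and it is determined by the pair of colors $\{\beta(e),\beta'(e)\}$. This is clear if $B_e=\{e\}$. Otherwise $s=1$, and the siblings of $e$ leave three colors $a,b,c$ for the block. A move taking $e$ between $a$ and $b$ either keeps the parent at $c$, or is the exchange in which the parent takes both $b$ and $a$. These cannot both be available, since the upper endpoint of the parent leaves it only two colors.
\end{enumerate}

For each $\xi\in X$, choose some $\beta\in\cS$ with $\xi\in X_\beta$ and set $\Gamma(\xi)=G_\beta(\xi)$. If there is no such $\beta$, set $\Gamma(\xi)=0$. Define
\[
 Q=\sum_{\text{moves }\{\beta,\beta'\}}\bigl(\|G_\beta\|_\beta-\|G_{\beta'}\|_{\beta'}\bigr)^2,\qquad
 U=\sum_{\beta\in\cS}\cE_\beta(G_\beta),\qquad
 R=\sum_{\beta\in\cS}\|G_\beta-\Gamma\|_\beta^2.
\]
Then
\begin{align}
 \sqrt Q
 &\le\Bigl(\sum_{\text{moves }\{\beta,\beta'\}}\bigl(\|\Gamma\|_\beta-\|\Gamma\|_{\beta'}\bigr)^2\Bigr)^{1/2}+2\sqrt R\notag\\
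 &\le\Bigl(\rho\sum_{\beta\in\cS}\cE_\beta(\Gamma)\Bigr)^{1/2}+2\sqrt R\notag\\
 &\le\sqrt{\rho U}+\sqrt{2\rho ds\,R}+2\sqrt R
 \ \le\ \sqrt{\rho U}+4\sqrt{\Delta R}.\label{eq:QUR}
\end{align}
The first line uses the triangle inequality and (i). The second uses (ii) and Lemma~\ref{lem:star} with $A=\{\beta(e):\beta\in\cS\}$. The third uses the triangle inequality for the seminorms $\sqrt{\cE_\beta}$, followed by \eqref{eq:crude} and $\rho s\le2$.

We now sum $Q$, $U$, and $R$ over all choices of $(e,\omega)$.

A pair $\{\sigma,\tau\}$ counted in $I_k$ or $J_k$ changes exactly one level-$k$ edge $e$. Put $\beta=\sigma|_{B_e}$ and $\beta'=\tau|_{B_e}$. The only level-$(k+1)$ edges adjacent to $B_e$ are the children of $e$. Thus $\sigma$ and $\tau$ are compatible with the same colorings $\omega$, and $\{\beta,\beta'\}$ is a move for each of them. Summing over these $\omega$ gives $\nu_k(\sigma)=\sum_\omega\|G_\beta\|_\beta^2$ and $\nu_k(\tau)=\sum_\omega\|G_{\beta'}\|_{\beta'}^2$. By \eqref{eq:hell}, the cost of the pair is at most the sum of the corresponding terms of $Q$. Different pairs use different terms, and $I_H=J_H=0$, so $I+J\le\sum Q$.

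The terms of $U$ are the costs of recoloring a child of $e$ in $\Omega_{k+1}$. Hence $\sum U=I_2+\dots+I_H\le I$.

Each nonzero term $(G_\beta(\xi)-\Gamma(\xi))^2$ of $R$ is the cost of a pair in $\Omega_{k+1}$ that differs only on $B_e$. For fixed $e$ no pair occurs twice, so $\sum R\le\Lambda$ by Lemma~\ref{lem:local}(a).

The proposition follows from \eqref{eq:QUR} and the triangle inequality in $\ell^2$ over the indices $(e,\omega)$.
\end{proof}

\subsection{Exchanges and contraction}
When $s=1$ we have $\rho>1$. The following lemma recovers the missing factor of two.

\begin{lemma}\label{lem:exchange}
If $s=1$, then $I\le J+\Lambda$.
\end{lemma}
\begin{proof}
Let $k<H$, and let $\sigma,\tau\in\Omega_k$ differ only at a level-$k$ edge $e$, with $\sigma(e)=a$ and $\tau(e)=b$. Match their extensions to $\Omega_{k+1}$ by transposing $a$ and $b$ on the children of $e$. By \eqref{eq:hell}, the cost of $\{\sigma,\tau\}$ is at most the total cost of the matched pairs. If the extension of $\sigma$ has a child of $e$ colored $b$, the matched pair is an exchange counted in $J_{k+1}$. Otherwise it differs only at $e$. A matched pair determines $\{\sigma,\tau\}$ by restriction, so Lemma~\ref{lem:local}(a) gives
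\[
 I_k\le J_{k+1}+\sum_{e\text{ on level }k}\Lambda_e.
\]
Sum over $k<H$.
\end{proof}

\begin{proposition}\label{prop:contract}
For both values of $s$, we have $I\le256\Delta^3\Lambda$.
\end{proposition}
\begin{proof}
Put $\lambda=\sqrt{1-1/(2\Delta)}$, so that $1-\lambda\ge1/(4\Delta)$. If $s=2$, Proposition~\ref{prop:level} reads $\sqrt I\le\lambda\sqrt I+4\sqrt{\Delta\Lambda}$, and hence $I\le256\Delta^3\Lambda$. If $s=1$, Lemma~\ref{lem:exchange} and Proposition~\ref{prop:level} give
\[
 \sqrt{2I}\le\sqrt{I+J}+\sqrt\Lambda\le\lambda\sqrt{2I}+5\sqrt{\Delta\Lambda},
\]
and hence $I\le200\Delta^3\Lambda$.
\end{proof}

\section{Entropy mixing}
Let $Y$ be the set of injective $m$-tuples from a palette of $m+s$ colors, where $m\in\{d,\Delta\}$. The graph $(Y,\sim)$ is connected: to give a position its target color, first move any position holding that color to an unused one. Every finite connected graph satisfies a log-Sobolev inequality~\cite{DSC96}. So there is a constant $C_\star=C_\star(q)$ such that every probability measure $p$ on $Y$ satisfies
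\begin{equation}\label{eq:star-lsi}
 \KL(p\,\|\,\mathrm{unif})\le C_\star\sum_{\{\xi,\xi'\}:\ \xi\sim\xi'}\bigl(\sqrt{p(\xi)}-\sqrt{p(\xi')}\bigr)^2.
\end{equation}
Log-Sobolev inequalities tensorize~\cite{DSC96}. Thus \eqref{eq:star-lsi} holds with the same constant on any product of such sets, where $\sim$ still means that exactly one color changes.

\begin{lemma}\label{lem:chain}
$\Ent_\pi(f)\le C_\star I$.
\end{lemma}
\begin{proof}
For $\sigma\in\Omega_{k-1}$ with $\nu_{k-1}(\sigma)>0$, let $p_\sigma$ be the conditional law of level $k$ under $\nu$. Under the uniform measure on $\Omega_H$, the corresponding conditional law is uniform on a product of sets $Y$, one for each vertex at distance $k-1$ from the root. The chain rule for relative entropy gives
\[
 \Ent_\pi(f)=\KL(\nu\,\|\,\mathrm{unif})
 =\sum_{k=1}^H\sum_{\sigma\in\Omega_{k-1}}\nu_{k-1}(\sigma)\KL(p_\sigma\,\|\,\mathrm{unif}).
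\]
Apply the product form of \eqref{eq:star-lsi} to each $p_\sigma$. Since $\nu_{k-1}(\sigma)p_\sigma(\xi)=\nu_k(\sigma,\xi)$, the $k$th summand is at most $C_\star I_k$.
\end{proof}

Lemma~\ref{lem:chain}, Proposition~\ref{prop:contract}, and Lemma~\ref{lem:local}(b) now yield
\begin{equation}\label{eq:final}
 \Ent_\pi(f)\le1024\,q^4C_\star\,\cD(\sqrt f).
\end{equation}
This proves \eqref{eq:lsi2} and \eqref{eq:lsi1}.

\section{Mixing bounds}\label{sec:mixing}
From now on $\Delta$ is the degree bound of Theorem~\ref{thm:main}, and $n\ge2$. Let $P$ be either chain, let $N\le\Delta n$ be its number of update sets, and let $C$ be the constant in \eqref{eq:final}. Denote by $\pi_B$ the kernel that resamples $B$ from its conditional law. For both chains $P\ge\frac1{qN}\sum_B\pi_B$ entrywise, and the difference is $1-1/q$ times a symmetric stochastic matrix. We combine convexity of entropy with the standard relations $\Ent_\pi(\pi_Bf)=\Ent_\pi(f)-\pi[\Ent_B(f)]$ and $\Ent_B(f)\ge\Var_B(\sqrt f)$ to get
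\[
 \Ent_\pi(Pf)\le\Ent_\pi(f)-\frac1{qN}\sum_B\pi[\Ent_B(f)]
 \le\Bigl(1-\frac1{qNC}\Bigr)\Ent_\pi(f).
\]
A point mass has relative entropy at most $n\log q$. By Pinsker's inequality,
\begin{equation}\label{eq:small-q}
 t_{\mathrm{mix}}(\varepsilon)\le\Bigl\lceil q\Delta Cn\Bigl(\log(n\log q)+2\log\frac1\varepsilon\Bigr)\Bigr\rceil.
\end{equation}

\paragraph{Uniformity in the number of colors.}
The bound \eqref{eq:small-q} proves \eqref{eq:mix} for the finitely many $q<128\Delta^2$. Suppose that $q\ge128\Delta^2$. Run two copies of the chain with the same update set $B$ and the same sequence of independent uniform proposals from $[q]^B$. The neighboring-edge chain takes the first legal proposal, and the single-edge chain tries only the first proposal.

Let $S$ be the set of edges where the copies disagree, and let $k_B$ count the edges of $S\setminus B$ adjacent to $B$. A proposal is illegal in a given copy with probability at most $4\Delta/q\le1/4$. It is legal in exactly one copy with probability at most $4k_B/q$. Hence the neighboring-edge copies end up disagreeing on $B$ with probability at most $8k_B/q$, and the single-edge copies with probability at most $4k_B/q+|B\cap S|/4$. In both cases the expected number of disagreements left in $B$ is at most $16k_B/q+|B\cap S|/4$.

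Every edge belongs to some update set and is adjacent to at most $4\Delta^2$ of them. The new disagreement set $S'$ therefore satisfies
\[
 \E|S'|\le|S|+\frac1N\Bigl(\frac{64\Delta^2}q-\frac34\Bigr)|S|
 \le\Bigl(1-\frac1{4N}\Bigr)|S|.
\]
Thus $t_{\mathrm{mix}}(\varepsilon)\le\lceil4\Delta n\log(n/\varepsilon)\rceil$ in this range. This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Size of the constants.}
Only $C_\star$ has been left unspecified. Let $x$ be uniform in the symmetric group $\mathfrak S_r$, and for $F:\mathfrak S_r\to\mathbb R$ write $V_{ij}=\E[(F(x)-F(x\circ(i\,j)))^2]$. The log-Sobolev inequality for random transpositions~\cite{LY98} states that
\[
 \Ent(F^2)\le\frac{c\log r}r\sum_{i<j}V_{ij}
\]
for an absolute constant $c$. For $i<j<r$, the identity $(i\,j)=(i\,r)(j\,r)(i\,r)$ gives $V_{ij}\le6V_{ir}+3V_{jr}$. Hence $\Ent(F^2)\le6c\log r\sum_{i<r}V_{ir}$.

Take $r=m+s\le q$ and $F(x)=\sqrt{|Y|\,p(x(1),\dots,x(m))}$. The transposition $(i\,r)$ gives position $i$ a uniformly random unused color if $i\le m$, and leaves $F$ unchanged otherwise. This yields \eqref{eq:star-lsi} with $C_\star=12c\log q$. By \eqref{eq:final} we may take $C_{\Delta,q}=O(q^4\log q)$. Since \eqref{eq:small-q} is needed only for $q<128\Delta^2$, we may also take $K_\Delta=\Delta^{O(1)}$.

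\end{document}
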